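\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}\newcommand{\Z}{\mathbb Z}\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Or}{O}\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{app}[thm]{Application}

\title{Symmetry and completeness of elastic positivity bounds}
\author{Claude}
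\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The simplest positivity bounds on an effective field theory come from the elastic scattering of product states. With three or more flavors they are in general weaker than the full forward-limit bounds, but a flavor symmetry can close the gap. We determine exactly when it does, for every compact connected symmetry group and every number $n$ of flavors. For $n\geq3$, the elastic bounds are complete if and only if the group has the same invariant amplitudes as a product of at most three groups $\Or(m)$, $\Un(m)$, $\Sp(1)$ whose commutant has dimension at most seven. We turn this into an explicit test on multiplets and charges. For a single multiplet, the groups that pass are $\SO(n)$, $\Un(m)$, $\SU(m)$, $G_2$ and $\Spin(7)$. We also prove necessary conditions for arbitrary compact groups and settle all compact groups for $n=3$. Finally, we classify the compact connected linear groups for which every invariant non-negative biquadratic form is a sum of squares.
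\end{abstract}

\tableofcontents

\section{Introduction}

If an effective field theory descends from a unitary, local and causal theory, its Wilson coefficients obey inequalities known as \emph{positivity bounds}~\cite{Adams}. We consider the leading ones, which concern the $s^2$ term of the tree-level two-to-two amplitude in the forward limit. For $n$ flavors this term is a real four-tensor $M$ on $V\cong\R^n$ with
\[
M_{ijkl}=M_{ilkj}=M_{kjil}=M_{jilk}.
\]
Dispersion relations place $M$ in the convex cone $\mathcal C$ generated by the tensors $Q_{ij}Q_{kl}+Q_{il}Q_{kj}$, where $Q$ is symmetric or antisymmetric~\cite{ZZ,Li}. In particular, $M$ satisfies the \emph{elastic bounds}
\[
M(x,y,x,y)\geq0\qquad\text{for all }x,y\in V.
\]
They describe $\mathcal C$ for $n\leq2$, but not for $n\geq3$~\cite{Li}. Bonnefoy, Cort\'es, Gendy, Grojean, Ritter von Merkl and Pilatus~\cite{BCG} found all the missing, \emph{inelastic} bounds for $n=3$ by classifying the extremal rays of the dual cone.

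Most theories of physical interest have more flavors, and they also have a symmetry group $G\subset\Or(V)$. The relevant question is then whether the elastic bounds are complete for $G$-invariant amplitudes. So far it has been answered in examples. The answer is positive for the Higgs doublet~\cite{ZZ,YZZ}, for a custodial triplet together with a singlet~\cite{RR}, and for three flavors with symmetry $\Or(3)$, $\Z_2^3$ or $\SO(2)$~\cite{BCG}. It is negative for $W$ bosons~\cite{ZZ} and for some multiplets of Standard Model fermions~\cite{Trott}. There are methods for computing the invariant cone of a given group~\cite{BMT,ZZ,Li,CWZ}, but to our knowledge no general criterion was available. Our main result answers the question for all connected groups; see Theorem~\ref{thm:main}.

\begin{thm*}
Let $n\geq3$ and let $G\subset\Or(V)$ be compact and connected. The elastic bounds are complete for $G$-invariant amplitudes if and only if $G$ has the same invariant amplitudes as a group
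\[
H_1\times\dots\times H_k\quad\text{acting on}\quad V=\K_1^{m_1}\oplus\dots\oplus\K_k^{m_k},
\]
where each factor is $\Or(m)$ on $\R^m$, $\Un(m)$ on $\C^m$ or $\Sp(1)$ on $\HH$, and where
\[
k\leq3,\qquad \dim_\R\K_1+\dots+\dim_\R\K_k\leq7 .
\]
\end{thm*}

Theorem~\ref{thm:main} also gives an equivalent test that can be read off from the multiplets and their charges. Two of its conditions are necessary for every compact group, connected or not (Theorem~\ref{thm:nec}). Consequently, inelastic bounds are needed in every theory with four or more multiplets, in chiral perturbation theory with three or more light quarks, and in every extension of the Higgs sector by a second doublet or by a triplet. For disconnected groups we obtain a full classification only when $n=3$.

In algebraic terms, we are asking when every invariant non-negative biquadratic form is a sum of squares. Without a group this was settled by Calder\'on~\cite{Cal} and Choi~\cite{Choi}. Related equivariant problems have been solved for particular reflection groups~\cite{GKR,DR} and, in entanglement theory, for particular families of invariant states~\cite{VW,PJPY}.

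Several of our tools come from entanglement theory. We exclude sums of squares by showing that the zeros of a form span a large space, as in Refs.~\cite{LKCH,Breuer}. We also use a version of the range criterion~\cite{Hor} and a lemma of Fuchs and Caves~\cite{FC}. The step that treats all groups at once is the construction of two families of non-negative forms from the moment map, with zeros on the orbits of highest weight vectors. For the adjoint representation of $\SU(N)$, the first family gives the B\"ottcher--Wenzel form on Hermitian matrices. Sums of squares for its analogue on real matrices were studied by L\'aszl\'o~\cite{Las}.

Section~\ref{s:prelim} translates the problem into the language of forms and collects auxiliary results. Section~\ref{s:nec} proves the necessary conditions for arbitrary compact groups. Section~\ref{s:class} contains the classification. In Section~\ref{s:app} we list the resulting bounds, treat three flavors and some physical examples, and remove the symmetry $M_{ijkl}=M_{jilk}$.

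\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

Throughout, $V$ is a Euclidean space of dimension $n$ and $G\subset\Or(V)$ is a compact group. The summands of an orthogonal decomposition of $V$ into irreducible real representations are called \emph{multiplets}. For an orthogonal decomposition $V=\bigoplus V_i$ we write $x_i$ for the components of $x$, and we set
\[
N_{ij}:=|x_i|^2|y_j|^2+|x_j|^2|y_i|^2\ \geq\ 2|x_i||y_i||x_j||y_j| .
\]

A \emph{form} is a real polynomial $F(x,y)$ on $V\times V$ of bidegree $(2,2)$. It is \emph{symmetric} if it is unchanged by the \emph{exchange} $x\leftrightarrow y$. A \emph{sum of squares} is a form $\sum Q_\nu^2$ with $Q_\nu$ real and bilinear. The sums of squares form a closed convex cone.

The map $M\mapsto M(x,y,x,y)$ identifies amplitudes with symmetric forms, and the elastic bounds say that the form is non-negative. The generators of $\mathcal C$ become $2Q^2$. If $Q_\pm$ are the symmetric and antisymmetric parts of an arbitrary bilinear form $Q$, then $Q(x,y)^2+Q(y,x)^2=2Q_+^2+2Q_-^2$. Hence $\mathcal C$ consists exactly of the symmetric forms that are sums of squares.

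\subsection{Elastic groups}

\begin{mydef}
The group $G$ is \emph{elastic} on $V$ if every $G$-invariant non-negative symmetric form is a sum of squares.
\end{mydef}

For $n\leq2$ every group is elastic~\cite{Cal,Li}. We will use the following lemma without further mention.

\begin{lem}
Let $G$ be elastic on $V$ and let $U\subset V$ be an invariant subspace. Then every compact group $G'\subset\Or(U)$ containing $G|_U$ is elastic on $U$.
\end{lem}
\begin{proof}
Pull a $G'$-invariant non-negative symmetric form back along the orthogonal projection $V\to U$, write it as a sum of squares, and restrict to $U$.
\end{proof}

A linear functional $L$ on forms is \emph{positive} if $L(Q^2)\geq0$ for all real bilinear $Q$. The exchange-invariant positive functionals make up the dual cone studied in Refs.~\cite{Li,BCG}. The next lemma is a variant of the range criterion~\cite{Hor}.

\begin{lem}\label{lem:range}
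Let $L$ be positive and invariant under $G$ and the exchange, with $L(|x|^2|y|^2)>0$. Suppose that the complex-valued bilinear forms $Q_1,\dots,Q_r$ satisfy $L(|Q_\nu|^2)=0$ and have no common zero with $x\otimes y\neq0$. Then $G$ is not elastic.
\end{lem}
\begin{proof}
By compactness, $\sum|Q_\nu|^2-\varepsilon|x|^2|y|^2$ is non-negative for some $\varepsilon>0$. The functional $L$ is negative on this form, and hence on its average over $G$ and the exchange.
\end{proof}

\subsection{Some auxiliary results}

Let $\Gamma$ be a positive semi-definite operator on an orthogonal sum $\bigoplus E_i$ of Euclidean spaces, with blocks $\Gamma_{ij}$. Write $\|\cdot\|_1$ for the trace norm. We call a finite decomposition $\Gamma=\sum_\nu h^\nu(h^\nu)^T$ \emph{aligned} if
\begin{equation}\label{eq:aligned}
\sum_\nu|h_i^\nu|\,|h_j^\nu|=\|\Gamma_{ij}\|_1\qquad\text{for all }i,j.
\end{equation}
For $i=j$ this is automatic, since both sides equal $\tr\Gamma_{ii}$.

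\begin{lem}\label{lem:aligned}
An aligned decomposition exists if (a) there are at most two summands $E_i$, or (b) there are three summands, all of dimension one.
\end{lem}
\begin{proof}
(a) We follow Fuchs and Caves~\cite{FC}. Write $\Gamma_{ij}=T_iT_j^T$ with $T_i\colon\R^r\to E_i$, and let $\rho_i=T_i^TT_i$. Polar decomposition gives $\|\Gamma_{12}\|_1=\tr R$, where $R=(\rho_1^{1/2}\rho_2\rho_1^{1/2})^{1/2}$. Every orthonormal basis $(e_\nu)$ of $\R^r$ gives a decomposition of $\Gamma$ with $h_i^\nu=T_ie_\nu$. We therefore need a basis with
\[
\sum_\nu\sqrt{\ip{e_\nu}{\rho_1e_\nu}\ip{e_\nu}{\rho_2e_\nu}}=\tr R .
\]
If the $\rho_i$ are invertible, then $P=\rho_1^{-1/2}R\rho_1^{-1/2}$ is positive definite and $P\rho_1P=\rho_2$. In an eigenbasis of $P$ the left side equals $\tr(P\rho_1)=\tr R$. In general, apply this to $\rho_i+\varepsilon$ and pass to a convergent subsequence of bases as $\varepsilon\to0$.

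(b) Subtracting a non-negative multiple of $e_3e_3^T$, we may assume that $\Gamma$ is the Gram matrix of three vectors in a plane. Changing the signs of basis vectors, we may assume that the off-diagonal entries are all non-negative or all negative.

In the first case the three vectors lie in a quadrant. Their coordinates give a decomposition with non-negative entries, which is aligned.

In the second case let $c\neq0$ lie in the kernel of $\Gamma$. Replacing its entries by their absolute values does not increase $c^T\Gamma c$, so we may take all $c_i\geq0$. The equation $\Gamma c=0$ then forces all $c_i>0$. The decomposition
\[
\Gamma=\sum_{i<j}|\Gamma_{ij}|\,c_ic_j\Big(\frac{e_i}{c_i}-\frac{e_j}{c_j}\Big)\Big(\frac{e_i}{c_i}-\frac{e_j}{c_j}\Big)^{T}
\]
is aligned.
\end{proof}

We also need the following classical theorem of Montgomery, Samelson and Borel.

\begin{thm}[see \cite{MS} and {\cite[7.13]{Besse}}]\label{thm:spheres}
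Up to conjugacy, the compact connected subgroups of an orthogonal group that are transitive on the unit sphere are: $\SO(m)$ on $\R^m$; $\Un(m)$ and $\SU(m)$ on $\C^m$; $\Sp(m)$, $\Sp(m)\Un(1)$ and $\Sp(m)\Sp(1)$ on $\HH^m$; $G_2$ on $\R^7$; $\Spin(7)$ on $\R^8$; and $\Spin(9)$ on $\R^{16}$.
\end{thm}

The groups $\SO(m)$ with $m\geq3$, $G_2$ and $\Spin(7)$ are even transitive on orthonormal pairs. The groups $\Spin(9)$ and $\Sp(m)\Sp(1)$ with $m\geq2$ are not, because their isotropy representations split as $7+8$ and $3+(4m-4)$.

\section{The positivity cone of a compact symmetry group}\label{s:nec}

In this section $G$ need not be connected. Let $K$ be the commutator subgroup of its identity component. It is compact, connected, semisimple and normal in $G$.

\begin{mydef}
The \emph{standard} groups are $\SO(m)$ on $\R^m$ for $m\geq3$, $G_2$ on $\R^7$, $\Spin(7)$ on $\R^8$, and $\SU(m)$ on $\C^m$ for $m\geq2$. We say that $G$ is \emph{separated} if
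\[
V=V^K\oplus U_1\oplus\dots\oplus U_r,\qquad K=K_1\times\dots\times K_r\qquad(r\geq0),
\]
where $K_i$ acts as a standard group on $U_i$ and trivially on the other summands.
\end{mydef}

\begin{thm}\label{thm:nec}
If $G$ is elastic, then $V$ has at most three multiplets and $G$ is separated.
\end{thm}

\subsection{Four multiplets}

\begin{prop}\label{prop:four}
If $V$ contains four mutually orthogonal non-zero invariant subspaces $V_1,\dots,V_4$, then $G$ is not elastic.
\end{prop}
\begin{proof}
Put $h_i=\ip{x_i}{y_i}$. For $i\in\{1,2\}$ and $j\in\{3,4\}$ we use the signs of the CHSH inequality, namely $\varepsilon_{24}=-1$ and $\varepsilon_{ij}=1$ otherwise. The form
\[
F=h_1^2+h_2^2+h_3^2+h_4^2+N_{12}+N_{34}-2\sum_{i,j}\varepsilon_{ij}h_ih_j
\]
is invariant and symmetric, and $F\geq(|h_1|+|h_2|-|h_3|-|h_4|)^2$.

Choose unit vectors $e_a\in V_a$. Then $F$ vanishes at $(e_i,e_j)$, at $(e_j,e_i)$ and at $(e_i+e_j,e_i+\varepsilon_{ij}e_j)$. If $F=\sum Q^2$, each $Q$ therefore satisfies the four equations $Q(e_i,e_i)+\varepsilon_{ij}Q(e_j,e_j)=0$. They force $Q(e_1,e_1)=0$, whereas $F(e_1,e_1)=1$.
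\end{proof}

\subsection{Amplitudes built from the moment map}

Equip the Lie algebra $\mathfrak k$ with minus its Killing form. Fix a maximal torus, with Lie algebra $\mathfrak t$, and a positive Weyl chamber. We regard weights as elements $\nu\in\mathfrak t$, so that $\xi v=\ii\ip{\nu}{\xi}v$ for $\xi\in\mathfrak t$ and $v\in V_\C$ of weight $\nu$. For a form $F$ and a vector $v=x-\ii y\in V_\C$ we write $F[v]:=F(x,y)$.

For a $K$-invariant subspace $U$, define the moment map $\mu_U(x,y)\in\mathfrak k$ and the area $\sigma_U(x,y)\geq0$ by
\[
\ip{\mu_U}{\xi}=\ip{\xi x_U}{y_U},\qquad \sigma_U^2=|x_U|^2|y_U|^2-\ip{x_U}{y_U}^2 .
\]
An element $\xi\in\mathfrak t$ acts on $U$ as a skew operator of norm $\max_\nu\ip\nu\xi$, where $\nu$ runs over the weights of $U_\C$. Hence
\begin{equation}\label{eq:mubound}
\ip{\mu_U}{\xi}\leq\sigma_U\max_\nu\ip{\nu}{\xi}.
\end{equation}
If $v=x-\ii y\in U_\C$ has weight $\nu\neq0$, then
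\begin{equation}\label{eq:muweight}
x\perp y,\qquad|x|=|y|,\qquad\mu_U(x,y)=|x|^2\,\nu .
\end{equation}
Indeed, $v$ is isotropic, which gives the first two statements. The torus rotates the plane of $x$ and $y$, so it fixes $\mu_U(x,y)$, which therefore lies in $\mathfrak t$. Finally, $\xi x=\ip\nu\xi y$ for $\xi\in\mathfrak t$.

The following lemma is the key step. It shows that zeros of a sum of squares at highest weight vectors spread over the whole module.

\begin{lem}\label{lem:spread}
Let $F$ be a $K$-invariant sum of squares with $F(x,x)=0$ for all $x$. Let $Z\subset V_\C$ be a complex subspace spanned by highest weight vectors, and let $E$ be the submodule that it generates. If $F[v]=0$ for all $v\in Z$, then $F[v]=0$ for all $v\in E$.
\end{lem}
\begin{proof}
Write $F=\sum Q^2$. Each $Q$ is antisymmetric, so its complex bilinear extension satisfies $Q(v,\bar v)=2\ii\, Q(x,y)$. Thus $Q(gv,g\bar v)=0$ for $g\in K$ and $v\in Z$. By polarization, $Q(gv,g\bar w)=0$ for all $v,w\in Z$.

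Let $v,w\in Z$ be highest weight vectors, generating irreducible modules $E_v$ and $E_w$. Then $\bar w$ is a lowest weight vector of $\overline{E_w}$. Applying raising operators to $v\otimes\bar w$ produces all of $v\otimes\overline{E_w}$. Applying lowering operators then produces all of $E_v\otimes\overline{E_w}$. So the $K$-orbit of $v\otimes\bar w$ spans this tensor product, and $Q$ vanishes on it. Hence $Q$ vanishes on $E\otimes\bar E$.
\end{proof}

Let $U$ be a non-trivial isotypic component of the real $K$-module $V$. Every irreducible constituent of $U_\C$ is isomorphic to a fixed module $E_0$ or to $\overline{E_0}$. Let $\lambda$ be the highest weight of $E_0$. All weights of $U_\C$ have length at most $|\lambda|$.

\begin{prop}\label{prop:one}
The symmetric form
\[
F_U:=|\lambda|^2\sigma_U^2-|\mu_U|^2
\]
is non-negative. If it is a sum of squares, then the image of $K$ in $\Or(U)$ is standard.
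\end{prop}
\begin{proof}
Moving $(x,y)$ by an element of $K$, we may assume that $\mu=\mu_U(x,y)$ is dominant. Then \eqref{eq:mubound} gives $|\mu|^2\leq\sigma_U|\lambda||\mu|$, so $F_U\geq0$.

Suppose in addition that $x,y\in U$ are orthonormal and $F_U(x,y)=0$. Then
\[
|\lambda|^2=\ip{\mu x}{y}\leq\max_\nu\ip\nu\mu\leq|\lambda|^2 .
\]
Equality in the first inequality gives $\mu x=|\lambda|^2y$ and $\mu y=-|\lambda|^2x$, that is, $\mu v=\ii|\lambda|^2v$ for $v=x-\ii y$. A weight $\nu$ with $\ip\nu\mu=|\lambda|^2$ must equal $\mu$. So $v$ has weight $\mu$. Since $\mu$ is dominant and of maximal length, $v$ is a highest weight vector. We have shown:
\begin{quote}
$(*)$ Every isotropic $v\in U_\C\setminus\{0\}$ with $F_U[v]=0$ lies in the $K$-orbit of a highest weight vector.
\end{quote}

Now let $F_U$ be a sum of squares, and let $E\cong E_0\otimes\C^r$ be the $E_0$-isotypic part of $U_\C$. By \eqref{eq:muweight}, $F_U[v]$ vanishes on the highest weight space of $E$. By Lemma~\ref{lem:spread} it vanishes on $E$. By $(*)$, every isotropic vector of $E$ is then a decomposable tensor in $E_0\otimes\C^r$. Note that $\dim E_0\geq2$, since $K$ is semisimple.

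\emph{Case 1: $E_0\not\cong\overline{E_0}$.} By Schur's lemma all vectors of $E$ are isotropic, so $r=1$. The highest weight vectors of a given length in $E$ form a single orbit of the torus. By $(*)$, $K$ is transitive on the unit sphere of $E\cong U$. Its image is semisimple and has commutant $\C$, so it is $\SU(m)$ by Theorem~\ref{thm:spheres}.

\emph{Case 2: $E_0\cong\overline{E_0}$.} Now $E=U_\C$. The isotropic vectors have codimension one, and the decomposable tensors have codimension $(\dim E_0-1)(r-1)$. Hence $r=\dim E_0=2$ or $r=1$. In the first case the image of $K$ is $\SU(2)$ on $\C^2$. In the second case it has commutant $\R$, and by $(*)$ it is transitive on orthonormal pairs. By Theorem~\ref{thm:spheres} and the remark after it, it is $\SO(m)$, $G_2$ or $\Spin(7)$.
\end{proof}

Next let $U_1\neq U_2$ be non-trivial isotypic components. We abbreviate $\mu_i=\mu_{U_i}$ and $\sigma_i=\sigma_{U_i}$. Let $\kappa$ be the maximum of $\ip{\nu_1}{\nu_2}$ over the weights $\nu_i$ of $(U_i)_\C$.

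\begin{prop}\label{prop:two}
The symmetric form
\[
F_{U_1,U_2}:=\kappa\,|x_1\otimes y_2-y_1\otimes x_2|^2-2\ip{\mu_1}{\mu_2}
\]
is non-negative. If some simple ideal of $\mathfrak k$ acts non-trivially on both $U_1$ and $U_2$, it is not a sum of squares.
\end{prop}
\begin{proof}
The sets of weights are invariant under negation, so $\kappa\geq0$. Conjugate $\mu_2$ into $\mathfrak t$ and apply \eqref{eq:mubound} twice. This gives
\[
\ip{\mu_1}{\mu_2}\leq\sigma_1\max_{\nu_1}\ip{\nu_1}{\mu_2}\leq\kappa\,\sigma_1\sigma_2 .
\]
If $\theta_i$ is the angle between $x_i$ and $y_i$, then
\[
|x_1\otimes y_2-y_1\otimes x_2|^2\geq2|x_1||y_1||x_2||y_2|(1-\cos\theta_1\cos\theta_2)\geq2\sigma_1\sigma_2 .
\]
This proves non-negativity.

Suppose that a simple ideal acts non-trivially on both components. Its Cartan subalgebra lies in the span of both sets of weights, so $\kappa>0$. Choose a maximizing pair $\nu_1,\nu_2$ with $\nu_1$ dominant. Let $v_i$ be a highest weight vector, of weight $\lambda_i$, of an irreducible constituent of $(U_i)_\C$ in which $\nu_i$ occurs. Then $\ip{\nu_1}{\nu_2}\leq\ip{\nu_1}{\lambda_2}\leq\ip{\lambda_1}{\lambda_2}$, so $\kappa=\ip{\lambda_1}{\lambda_2}$.

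Normalize $v_i$ to have a real part of length one. By \eqref{eq:muweight},
\[
F_{U_1,U_2}[c_1v_1+c_2\,gv_2]=2|c_1c_2|^2\big(\kappa-\ip{\lambda_1}{\mathrm{Ad}_g\lambda_2}\big)\qquad(c_i\in\C,\ g\in K).
\]
This vanishes for $g=1$. If the form were a sum of squares, Lemma~\ref{lem:spread} with $Z=\C v_1\oplus\C v_2$ would show that it vanishes for all $g$. But $\mathrm{Ad}_g\lambda_2$ has average zero over $K$, so this would give $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
The first claim is Proposition~\ref{prop:four}. The group $G$ acts on $\mathfrak k$ by isometric automorphisms and permutes the non-trivial isotypic components of $V$. Hence the forms $\sum_UF_U$ and $\sum_{\{U_1,U_2\}}F_{U_1,U_2}$ are $G$-invariant. They are symmetric and non-negative, so they are sums of squares. Their restrictions to $U$ and to $U_1\oplus U_2$ are $F_U$ and $F_{U_1,U_2}$, respectively. By Propositions~\ref{prop:one} and~\ref{prop:two}, $K$ acts as a standard group on each component, and each simple ideal acts on only one component. Thus $G$ is separated.
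\end{proof}

\section{Classification of elastic groups in the connected case}\label{s:class}

Let $G$ be connected and separated, and let $\mathfrak z$ be the center of its Lie algebra. By Schur's lemma, $V$ is a sum of multiplets of the following kinds:
\begin{itemize}
\item the \emph{singlet} $\mathbf 1$, a line with trivial action;
\item a \emph{vector multiplet}, with group $\SO(m)$ for $m\geq3$, $G_2$ or $\Spin(7)$, on which $\mathfrak z$ acts trivially;
\item a multiplet $\C^m_q$, with its own factor $\SU(m)$, on which $\zeta\in\mathfrak z$ acts as $\ii q(\zeta)$.
\end{itemize}
The \emph{charge} $q\in\mathfrak z^*$ is defined up to sign, so we identify $\C_q^m$ with $\C_{-q}^m$. We call $\C^2_q$ a \emph{doublet}. For $m=1$ we require $q\neq0$, write $\C_q$, and speak of a \emph{charged line}.

\begin{mydef}\label{def:res}
A connected separated group is \emph{resonant} if, for some $p,q\in\mathfrak z^*$, the space $V$ contains one of the following sums of multiplets:
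\[
\begin{array}{lll}
(1)\ \ \mathbf 1\oplus\mathbf 1\oplus U,\ U\text{ arbitrary}\quad&(2)\ \ \C_q\oplus\C_{3q}&(3)\ \ \C_q\oplus\C_q\\[3pt]
(4)\ \ \mathbf 1\oplus\C_q\oplus\C_{2q}&(5)\ \ \C_q\oplus\C_{q-p}\oplus\C_{q+p}\quad&(6)\ \ \C^2_q\oplus\mathbf 1\oplus\C_{2q}\\[3pt]
(7)\ \ \C^2_q\oplus\C_{q-p}\oplus\C_{q+p}&(8)\ \ \C^2_q\oplus\C^2_q&(9)\ \ \C^2_0\oplus\C^l_p\oplus\C^m_q .
\end{array}
\]
\end{mydef}

\begin{mydef}
A \emph{classical product} is a group $H=H_1\times\dots\times H_k$ acting on $V=V_1\oplus\dots\oplus V_k$, where $V_i=\K_i^{m_i}$ and $H_i$ is $\Or(m_i)$ on $\R^{m_i}$, $\Un(m_i)$ on $\C^{m_i}$, or $\Sp(1)$ on $\HH$. It is \emph{small} if $k\leq3$ and $\sum_i\dim_\R\K_i\leq7$.
\end{mydef}

The aim of this section is the following theorem.

\begin{thm}\label{thm:main}
Let $n\geq3$ and let $G\subset\Or(V)$ be compact and connected. The following are equivalent.
\begin{enumerate}
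\item[(i)] $G$ is elastic.
\item[(ii)] $V$ has at most three multiplets, and $G$ is separated and not resonant.
\item[(iii)] $G$ has the same invariant symmetric forms as some small classical product.
\end{enumerate}
In particular, an irreducible $G$ is elastic if and only if it is $\SO(n)$, $\Un(m)$ or $\SU(m)$ with $n=2m$, $G_2$ with $n=7$, or $\Spin(7)$ with $n=8$.
\end{thm}

Proposition~\ref{prop:pos} below gives (iii)$\Rightarrow$(i). Theorem~\ref{thm:nec} and Proposition~\ref{prop:res} give (i)$\Rightarrow$(ii). Proposition~\ref{prop:nonres} gives (ii)$\Rightarrow$(iii).

\subsection{Case of a classical product}

Let $H$ be a classical product. We let $\K_i$ act on $V_i$ from the left and $H_i$ from the right. Define $h_i(x,y)\in\K_i$ by
\[
\ip{h_i}{a}=\ip{ax_i}{y_i}\quad\text{for all }a\in\K_i,
\]
and put $h=(h_1,\dots,h_k)$. Then $|h_i|\leq|x_i||y_i|$, with equality if $m_i=1$. The exchange sends $h_i$ to $\bar h_i$. By the first fundamental theorem of invariant theory~\cite{Weyl}, the $H$-invariant polynomials in $(x,y)$ are generated by $|x_i|^2$, $|y_i|^2$ and the real components of the $h_i$. Every invariant form can therefore be written as
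\begin{equation}\label{eq:inv}
F=A(h)+\sum_{i,j}d_{ij}\,|x_i|^2|y_j|^2,
\end{equation}
where $A$ is a real quadratic form on $\bigoplus\K_i$, and $d_{ii}=0$ whenever $m_i=1$.

\begin{lem}\label{lem:cs}
Let $i\neq j$ and $\K_j\neq\HH$. For every $r>0$ and every $\R$-linear isometric embedding $T\colon\K_j\to\K_i$, the form
\[
r^2|x_i|^2|y_j|^2+r^{-2}|x_j|^2|y_i|^2-2\ip{h_i}{Th_j}
\]
is a sum of squares.
\end{lem}
\begin{proof}
Put $a=T(1)$. We claim that the form equals $|r\,ax_i\otimes y_j-r^{-1}y_i\otimes x_j|^2$, with the tensor product taken over $\K_j$. For $\K_j=\R$ this is immediate.

For $\K_j=\C$, the element $T(\ii)a^{-1}$ of $\K_i$ is an imaginary unit, and we use it as the complex structure on $V_i$. The Hermitian product of $ax_i$ with $y_i$ is then $\ip{h_i}{T(1)}+\ii\ip{h_i}{T(\ii)}$. That of $y_j$ with $x_j$ is $\bar h_j$. The product of these two numbers has real part $\ip{h_i}{Th_j}$, as required.
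\end{proof}

\begin{prop}\label{prop:pos}
A small classical product is elastic. If moreover $k\leq2$, then all of its invariant non-negative forms, symmetric or not, are sums of squares.
\end{prop}
\begin{proof}
Let $F$ be invariant and non-negative. By the separation theorem, it suffices to show that $L(F)\geq0$ for every positive functional $L$. Put
\[
\Gamma=L(hh^T)\geq0,\qquad D_{ij}=L(|x_i|^2|y_j|^2)\geq0 .
\]
We will construct a finite sum of point evaluations with the same $\Gamma$ and $D$. By \eqref{eq:inv}, $L(F)$ is then a sum of values of $F$.

Lagrange's identity gives $D_{ii}\geq\tr\Gamma_{ii}$, with equality if $m_i=1$. For $i\neq j$, order the two indices so that $\dim\K_j\leq\dim\K_i$. Smallness implies $\K_j\neq\HH$. Applying $L$ to the forms of Lemma~\ref{lem:cs} and optimizing over $T$ and $r$, we obtain
\begin{equation}\label{eq:D}
D_{ij}D_{ji}\geq\|\Gamma_{ij}\|_1^2 .
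\end{equation}

Suppose first that $F$ is symmetric. We may then take $L$ to be exchange-invariant. It follows that $D_{ij}=D_{ji}\geq\|\Gamma_{ij}\|_1$. It also follows that $\Gamma=\Gamma'\oplus\Gamma''$, where $\Gamma'$ acts on $\bigoplus\re\K_i$ and $\Gamma''$ acts on $\bigoplus\im\K_i$. The first space is a sum of at most three lines. By smallness, the second is a sum of at most three lines or has at most two non-zero summands. Lemma~\ref{lem:aligned} gives aligned decompositions of $\Gamma'$ and $\Gamma''$. Since $\|\Gamma_{ij}\|_1=\|\Gamma'_{ij}\|_1+\|\Gamma''_{ij}\|_1$, together they form an aligned decomposition $(h^\nu)$ of $\Gamma$.

Fix unit vectors $e_i\in V_i$ and put
\begin{equation}\label{eq:points}
x_i^\nu=|h_i^\nu|^{1/2}e_i,\qquad y_i^\nu=|h_i^\nu|^{-1/2}h_i^\nu e_i ,
\end{equation}
with both vectors zero if $h_i^\nu=0$. Then $h(x^\nu,y^\nu)=h^\nu$. The sum of the evaluations at these points reproduces $\Gamma$. By \eqref{eq:aligned}, its value on $|x_i|^2|y_j|^2$ is $\|\Gamma_{ij}\|_1\leq D_{ij}$. Each deficit can be supplied by one further point with $x\in V_i$, $y\in V_j$ and $h=0$. Such a point exists also for $i=j$, since in that case a deficit occurs only if $m_i\geq2$.

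Now let $k\leq2$ and drop the symmetry of $F$. Lemma~\ref{lem:aligned}(a) applies directly to $\Gamma$. For $k=2$, replace $(x_1^\nu,y_1^\nu)$ in \eqref{eq:points} by $(rx_1^\nu,r^{-1}y_1^\nu)$. By \eqref{eq:D} we can choose $r$ with $r^2\|\Gamma_{12}\|_1\leq D_{12}$ and $r^{-2}\|\Gamma_{12}\|_1\leq D_{21}$. The deficits are supplied as before.
\end{proof}

\subsection{The resonant case}

We start with three small representations. Let $D_3\cong S_3$ act on $\R\oplus\C$ by $z\mapsto e^{2\pi\ii/3}z$ and $z\mapsto\bar z$, fixing the first summand.

\begin{lem}\label{lem:small}
The following groups are not elastic: (a) $D_3$ on $\R\oplus\C$; (b) $\Un(1)$ on $\C_1\oplus\C_3$; (c) $\Un(1)$ on $\C_1\oplus\C_1$.
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:range}. The monomials of bidegree $(2,2)$ in the coordinates and their conjugates are a basis of the complex-valued forms. In each case we prescribe $L$ on some of them. We extend it by exchange invariance and by $L(\bar m)=\overline{L(m)}$, and we set it to zero on all remaining monomials. Invariance under the group and $L(|x|^2|y|^2)>0$ are visible from the values.

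To prove positivity, we show that the Hermitian matrix $L(m\overline{m'})$, indexed by the bilinear monomials, is positive semi-definite. This matrix is block diagonal. We list its blocks up to complex conjugation, each as the Gram matrix of explicit vectors. A linear relation among these vectors gives a bilinear form $Q$ with $L(|Q|^2)=0$.

(a) Write $x=(s,z)$ and $y=(t,w)$. Let $L(s^2t^2)=2$, and let $L=1$ on $s^2|w|^2$, $|zw|^2$, $stz\bar w$ and $szw^2$. The blocks are
\[
(st,\ z\bar w,\ \bar zw):\ (1,1),(1,0),(0,1);\qquad(sw,\ zt,\ \bar z\bar w):\ 1,1,1 .
\]
The relations are $st=2\re(z\bar w)$ and $sw=zt=\bar z\bar w$. If $zw=0$, they give $x\otimes y=0$. Otherwise $st\,\bar zw=sw\cdot\overline{zt}=|zw|^2$, so $st=z\bar w\neq0$. This contradicts the first relation.

(b) Let $L(|x_1y_1|^2)=2$ and $L(x_1^2y_1\bar y_2)=\sqrt2$. Let $L=1$ on $|x_1y_2|^2$, $|x_2y_2|^2$, $x_2^2\bar y_2^2$, $x_1x_2\bar y_1\bar y_2$ and $x_1\bar x_2\bar y_1y_2$. The blocks are
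\begin{gather*}
(x_1\bar y_1,\ \bar x_1y_1,\ x_2\bar y_2,\ \bar x_2y_2):\ (1,1),(1,-1),(1,0),(1,0);\\
(x_1y_1,\ x_2\bar y_1,\ \bar x_1y_2):\ \sqrt2,1,1;\qquad(x_1y_2,\ x_2y_1):\ 1,1;\qquad(x_2y_2):\ 1 .
\end{gather*}
We obtain the relations
\[
x_2\bar y_2=\re(x_1\bar y_1),\qquad x_1y_1=\sqrt2\,x_2\bar y_1,\qquad x_1y_2=x_2y_1 .
\]
If $x_1y_1=0$, they give $x\otimes y=0$. Otherwise the second gives $|x_1|=\sqrt2|x_2|$, and the third gives $y=cx$ with $c\neq0$. The first then shows that $c$ is real and $|x_1|=|x_2|$, a contradiction.

(c) Let $L(|x_1y_2|^2)=2$ and $L(x_1^2\bar y_2^2)=\ii\sqrt3$. Let $L=1$ on $x_1\bar x_2y_1\bar y_2$, and on $|x_ay_a|^2$ and $x_a^2\bar y_a^2$ for $a=1,2$. With $w_{ab}=x_a\bar y_b$, the blocks are
\begin{gather*}
(w_{12},\ \bar w_{21},\ \bar w_{12},\ w_{21}):\ \tfrac1{\sqrt2}(\ii\sqrt3,1),\ \tfrac1{\sqrt2}(1,\ii\sqrt3),\ \tfrac1{\sqrt2}(2,0),\ \tfrac1{\sqrt2}(0,2);\\
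(w_{aa},\ \bar w_{aa}):\ 1,1;\qquad(x_1y_1,\ x_2y_2):\ 1,1;\qquad(x_1y_2):\ \sqrt2;\qquad(x_2y_1):\ \sqrt2 .
\end{gather*}
The relations say that $w_{11}$ and $w_{22}$ are real, that $x_1y_1=x_2y_2$, and that $w_{21}=2w_{12}-\ii\sqrt3\,\bar w_{12}$. Hence the two numbers
\begin{align*}
w_{11}w_{22}&=w_{12}w_{21}=2w_{12}^2-\ii\sqrt3\,|w_{12}|^2,\\
|x_1y_1|^2&=w_{12}\bar w_{21}=2|w_{12}|^2+\ii\sqrt3\,w_{12}^2
\end{align*}
are real. This gives $w_{12}^2=\frac{\ii\sqrt3}{2}|w_{12}|^2$, so $w_{12}=0$. Then $w_{21}=0$ and $x_1y_1=x_2y_2=0$, so $x\otimes y=0$.
\end{proof}

The functional in (a) belongs to the family of inelastic extremal rays classified in Ref.~\cite{BCG}.

\begin{lem}\label{lem:hcc}
The group $\Sp(1)\times\Un(l)\times\Un(m)$ is not elastic on $\HH\oplus\C^l\oplus\C^m$.
\end{lem}
\begin{proof}
Put $u=\im h_1\in\R^3$, $s=\im h_2\in\R$ and $t=\im h_3\in\R$. Let $e,f\in\R^3$ be unit vectors at angle $\pi/4$, and let $g$ be a unit vector normal to both. Consider the invariant symmetric form
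\[
F_0=N_{12}-2s\ip eu+N_{13}-2t\ip fu+(s-\ip eu)^2+(t-\ip fu)^2+\ip gu^2 .
\]
Replacing $N_{12}$ by $2|u||s|$ and $N_{13}$ by $2|u||t|$ gives a non-negative lower bound, which is continuous and homogeneous of degree two in $(u,s,t)$. Suppose that this bound vanishes. Then $s=\ip eu$ and $t=\ip fu$. Moreover, $u$ lies in the plane of $e$ and $f$, and it is parallel or orthogonal to each of them. This forces $(u,s,t)=0$. Hence $F=F_0-\varepsilon|u|^2$ is non-negative for some $\varepsilon>0$.

To see that $F$ is not a sum of squares, we may restrict to $l=m=1$. The expression \eqref{eq:inv} is then unique, because $d_{ij}$ is the value of the form at unit vectors $x\in V_i$, $y\in V_j$, and because $h$ is surjective. Let $u_1,u_2$ be an orthonormal basis of the plane of $e$ and $f$, and put $h^a=(u_a,\ii\ip e{u_a},\ii\ip f{u_a})$. Define a functional on the invariant forms \eqref{eq:inv} by
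\[
L=A(h^1)+A(h^2)+\sum_{i\neq j}d_{ij}.
\]
Then $L(F_0)=0$ and $L(F)=-2\varepsilon$. The off-diagonal blocks of $\Gamma=\sum_ah^a(h^a)^T$ have trace norms $1$, $1$ and $\ip ef$.

It remains to show that $L$ is non-negative on the group average of every square $Q^2$. Averaging over the signs $\pm1\in H_i$ turns $Q^2$ into
\[
\Big(\sum_iQ(x_i,y_i)\Big)^2+\sum_{i<j}\big(Q(x_i,y_j)+Q(x_j,y_i)\big)^2 .
\]
The full average of the first term has all $d_{ij}=0$. It therefore equals $A(h)$ with $A\geq0$, and $L$ is non-negative on it. The average of the term with indices $i<j$ has degree two in each of $(x_i,y_i)$ and $(x_j,y_j)$. It therefore equals
\[
d\,|x_i|^2|y_j|^2+d'\,|x_j|^2|y_i|^2+2\ip{h_i}{Th_j}
\]
for some real linear map $T$. Its non-negativity at unit vectors $x_i,y_i,x_j,y_j$ gives $2\|T\|_{\mathrm{op}}\leq d+d'$. So the value of $L$ is at least $d+d'-2\|T\|_{\mathrm{op}}\|\Gamma_{ij}\|_1\geq0$.
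\end{proof}

\begin{prop}\label{prop:res}
A resonant group is not elastic.
\end{prop}
\begin{proof}
We may assume that $V$ is one of the sums in Definition~\ref{def:res}. Cases (2), (3) and (9) follow from Lemmas~\ref{lem:small} and~\ref{lem:hcc}.

\emph{Case (1).} By Lemma~\ref{lem:small}(a), the group generated by a reflection of $\R^3$ is not elastic. Write $x=(x',a)$ and $y=(y',b)$ with $x',y'$ in the fixed plane. There is thus a non-negative symmetric form
\[
F=F_0(x',y')+B(x',y')\,ab+c\,(ab)^2+P(x')\,b^2+P(y')\,a^2
\]
that is not a sum of squares. Setting $a=0$ and $y'=0$ shows that $P\geq0$. On $\R^2\oplus U$ define
\[
\tilde F=F_0+B\,\ip{x_U}{y_U}+c\,\ip{x_U}{y_U}^2+P(x')|y_U|^2+P(y')|x_U|^2 .
\]
This form is invariant and symmetric. It restricts to $F$, so it is not a sum of squares. Given $x_U$ and $y_U$, choose $a,b$ with $ab=\ip{x_U}{y_U}$, $|a|\leq|x_U|$ and $|b|\leq|y_U|$. Then $\tilde F\geq F\geq0$.

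\emph{Cases (4)--(8).} Here $G$ lies in a compact group that is not separated, so Theorem~\ref{thm:nec} applies. In case (4), take $\SO(3)$ acting irreducibly on $\R^5$. In case (5), take $\SO(3)\times\Un(1)$ acting on $\R^3\otimes\C$. In case (6), take $\Sp(1)^2$ acting on $\HH\oplus\im\HH$ by $(au\bar c,\,cv\bar c)$; the group $G$ arises by restricting $c$ to a circle. In cases (7) and (8), take $\Sp(1)^3$ acting on $\HH\oplus\HH$ by $(au\bar c,\,bv\bar c)$. For (8) restrict $c$ to a circle, and for (7) restrict both $b$ and $c$ to circles.
\end{proof}

\subsection{The non-resonant case}

\begin{prop}\label{prop:nonres}
Let $n\geq3$ and let $G$ satisfy condition (ii) of Theorem~\ref{thm:main}. Then $G$ lies in a small classical product $H$, with one factor for each multiplet, such that every $G$-invariant symmetric form is $H$-invariant. If $V$ contains no sum $\C_q^2\oplus\C_q$, the same holds for all $G$-invariant forms.
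\end{prop}
\begin{proof}
Take $H_i=\Or(V_i)$ for singlets and vector multiplets, $H_i=\Sp(1)$ for $\C^2_0$, and $H_i=\Un(m)$ for all other $\C^m_q$. Then $G\subset H$. The product $H$ is small because (8) and (9) do not occur. There is at most one singlet, because $n\geq3$ and (1) does not occur.

On pairs of vectors, the standard groups other than $\SU(2)$ have the same orbits as the corresponding $H_i$. Hence the complex-valued $K$-invariant polynomials in $(x,y)$ are generated by:
\begin{itemize}
\item quadratic $H$-invariants;
\item the coordinates of $x$ and $y$ on the singlet and on the charged lines, and their conjugates;
\item the determinants $\delta_i=\det(x_i,y_i)$ on the doublets of charge $q_i\neq0$, and their conjugates.
\end{itemize}
Each generator has a definite charge under $\mathfrak z$, and that of $\delta_i$ is $2q_i$. A $G$-invariant form is thus a linear combination of monomials in these generators of bidegree $(2,2)$ and total charge zero. Consider such a monomial.

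\emph{Case 1: it contains no determinant.} It then has zero, two or four linear factors. For the $j$-th charged line, let $n_j$ be the number of its coordinates in the monomial minus the number of their conjugates. Then $\sum n_jq_j=0$ and $\sum|n_j|\leq4$. If all $n_j$ vanish, the number of singlet factors is even and the monomial is $H$-invariant. Otherwise at least two $n_j$ are non-zero. The possible patterns of the non-zero $|n_j|$ are as follows:
\begin{itemize}
\item $(1,1)$ or $(2,2)$, which gives resonance (3);
\item $(3,1)$, which gives resonance (2);
\item $(2,1,1)$, which gives resonance (5);
\item $(2,1)$ with one singlet factor, which gives resonance (4);
\item $(1,1,1)$ with one singlet factor, or $(1,1,1,1)$, both of which need four multiplets.
\end{itemize}
All of these are excluded.

\emph{Case 2: it contains a determinant.} Up to conjugation it is $\delta_ib$, where $b$ has bidegree $(1,1)$ and charge $-2q_i\neq0$. If $b=\bar\delta_i$, the monomial is $H$-invariant. If $b$ is the determinant of another doublet, or its conjugate, we have resonance (8). If $b$ is a product of linear generators from two different multiplets, we have resonance (6) or (7).

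The only remaining possibility is that $b$ is $x_jy_j$ or $\bar x_j\bar y_j$ for a charged line with $q_j=\pm q_i$. Then $V$ contains $\C^2_{q_i}\oplus\C_{q_i}$. The monomial $\delta_ib$ is odd under the exchange, so it disappears when the form is symmetrized.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Positivity bounds and applications}\label{s:app}

\subsection{The full bounds in the elastic cases}

By Theorem~\ref{thm:main}, an invariant amplitude of a connected elastic group with $n\geq3$ has the form
\[
F=A'(\re h)+A''(\im h)+\sum_{i,j}d_{ij}|x_i|^2|y_j|^2,
\]
where $A'$ and $A''$ are quadratic forms, $d_{ij}=d_{ji}$, and $d_{ii}=0$ if $m_i=1$.

\begin{cor}
This amplitude lies in $\mathcal C$ if and only if all $d_{ij}\geq0$ and
\[
A'(a)+\sum_{i,j}d_{ij}|a_i||a_j|\geq0,\qquad A''(b)+\sum_{i,j}d_{ij}|b_i||b_j|\geq0
\]
for all $a\in\R^k$ and $b\in\bigoplus\im\K_i$.
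\end{cor}
\begin{proof}
These expressions are the values of $F$ at the points used in the symmetric part of the proof of Proposition~\ref{prop:pos}. That proof needs no other values.
\end{proof}

\subsection{Three flavors with an arbitrary symmetry}

The next result extends the three examples of Ref.~\cite{BCG} to all compact groups.

\begin{cor}
Let $n=3$, let $G\subset\Or(3)$ be compact, and put $\bar G=\{\det(g)\,g:g\in G\}\subset\SO(3)$. Then $G$ fails to be elastic if and only if $\bar G$ is isomorphic to a subgroup of $S_3$.
\end{cor}
\begin{proof}
Since $-1$ acts trivially on forms, we may replace $G$ by $\bar G$. A Klein four-subgroup of $\SO(3)$ has the same invariant forms as $\Or(1)^3$, so it is elastic.

Next consider a rotation of finite order $r\geq4$, and use the coordinates of Lemma~\ref{lem:small}(a). An invariant symmetric form is $F_0+\re(c\,z^2w^2)$, where $F_0$ is invariant under $\Or(1)\times\Un(1)$, and $c=0$ if $r\geq5$. After a rotation we may assume that $c$ is real. By \eqref{eq:inv} and symmetry, $F_0$ is invariant under complex conjugation. So the whole form is invariant under $\Or(1)^3$, and the rotation generates an elastic group.

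The closed subgroups of $\SO(3)$ that contain neither a Klein four-group nor such a rotation are the trivial group, $\Z_2$, $\Z_3$ and $S_3$. Each is unique up to conjugacy. By Lemma~\ref{lem:small}(a), none of them is elastic.
\end{proof}

\subsection{Mesons and Higgs sectors}

\begin{app}[Chiral perturbation theory]
With $N$ light quarks, the mesons form the adjoint representation of $\SU(N)$. Its image is standard only for $N=2$. So the completeness of the elastic bounds for pions~\cite{BCG} fails for every $N\geq3$.

For $N=3$ we can name a point in the gap. Let $L_1,L_2,L_3$ be the coefficients of $(\tr u_\mu u^\mu)^2$, $\tr(u_\mu u_\nu)\tr(u^\mu u^\nu)$ and $\tr(u_\mu u^\mu u_\nu u^\nu)$ in the chiral Lagrangian~\cite{GL}. On traceless Hermitian matrices with $\ip xy=\tr xy$, the tree-level amplitude is a positive multiple of
\[
F=4L_1\ip xy^2+2L_2\big(|x|^2|y|^2+\ip xy^2\big)+L_3\tr\big((xy+yx)^2\big).
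\]
Polarizing the identity $2\tr x^4=(\tr x^2)^2$ gives
\[
3\tr\big((xy+yx)^2\big)=2|x|^2|y|^2+4\ip xy^2-|[x,y]|^2 .
\]
For $(L_1,L_2,L_3)=(-1,0,2)$ we find $F=\frac23(2\sigma_V^2-|[x,y]|^2)$. This is a positive multiple of the form $F_V$ of Proposition~\ref{prop:one}. These couplings therefore satisfy every elastic bound, but they lie outside $\mathcal C$.
\end{app}

\begin{app}[Extended Higgs sectors]
Let the symmetry be $\SU(2)\times\Un(1)$, and let $V$ contain the Higgs doublet $\C^2_{1/2}$. If $V$ contains any further multiplet on which $\SU(2)$ acts non-trivially, the group is not separated and inelastic bounds are needed. By Theorem~\ref{thm:nec}, this remains true for every finite extension of the symmetry group.

Suppose instead that all further multiplets are $\SU(2)$ singlets. With at most one of them the elastic bounds are complete, and with three or more they are not. With two of them, let $Y\geq Y'\geq0$ be their hypercharges, where zero stands for a real scalar. Then the elastic bounds are complete exactly when
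\[
Y\neq Y',\qquad Y\neq3Y',\qquad Y+Y'\neq1,\qquad Y-Y'\neq1 .
\]
\end{app}

\subsection{Forms without the exchange symmetry}

Finally, we drop the condition $F(x,y)=F(y,x)$. This gives the equivariant version of the theorems of Calder\'on and Choi for forms on $V\times V$.

\begin{thm}
Let $n\geq3$ and let $G\subset\Or(V)$ be compact and connected. Every $G$-invariant non-negative biquadratic form is a sum of squares if and only if $G$ is separated, $V$ has at most two multiplets, and $V$ is none of
\[
\C_q\oplus\C_q,\qquad\C_q\oplus\C_{3q},\qquad\C^2_q\oplus\C^2_q,\qquad\C^2_q\oplus\C_q .
\]
\end{thm}
\begin{proof}
The conditions are sufficient by Propositions~\ref{prop:nonres} and~\ref{prop:pos}. For necessity, Theorem~\ref{thm:main} leaves two cases to exclude.

\emph{Case 1: three multiplets.} With $h_i=\ip{x_i}{y_i}$, consider
\[
\sum_ih_i^2-2\sum_{i<j}h_ih_j+2\big(|x_1|^2|y_2|^2+|x_2|^2|y_3|^2+|x_3|^2|y_1|^2\big).
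\]
Its restriction to three lines, one in each multiplet, is Choi's form, which is non-negative and not a sum of squares~\cite{Choi}. The form itself is non-negative. To see this, compare it with Choi's form at real numbers $a_i,b_i$ with $a_ib_i=h_i$, $|a_i|\leq|x_i|$ and $|b_i|\leq|y_i|$.

\emph{Case 2: $V=\C^2_q\oplus\C_q$.} Let $J(a,b)=(-\bar b,\bar a)$ on $\C^2$. The form
\[
F=N_{12}-\sqrt2\,\big\langle y_1,\ y_2(\bar x_2\,x_1+x_2\,Jx_1)\big\rangle
\]
is invariant. It is non-negative because $|\bar x_2x_1+x_2Jx_1|=\sqrt2|x_1||x_2|$.

Suppose that $F=\sum Q^2$. Since $F$ vanishes on $V_1\times V_1$ and on $V_2\times V_2$, we can write
\[
Q=Q'(x_1,y_2)+\re\big(\alpha(y_1)x_2+\beta(y_1)\bar x_2\big)
\]
with $\alpha$ and $\beta$ complex linear. The form $F$ also vanishes whenever $|x_2|=1$ and $\sqrt2\,y_1=y_2(\bar x_2x_1+x_2Jx_1)$. Substituting these zeros into $Q$ shows that $x_2^2\,\alpha(Jx_1)+\bar x_2^2\,\beta(x_1)$ does not depend on the unit complex number $x_2$. Hence $\alpha=\beta=0$, and then $Q'=0$. So $F=0$, a contradiction.
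\end{proof}

\end{document}
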